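\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On universal Banach spaces and cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brech and Koszmider constructed a forcing extension in which there is no
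isomorphically universal Banach space of density continuum. We derive the
nonexistence of such a space from cardinal arithmetic alone. If $2^\mu>\cc$ for
some $\mu$ with $\mu^+<\cc$, in particular if $\cc$ is singular, then no Banach
space of density $\cc$ receives even an injective operator from every Banach
space of density $\cc$. Thus, when $\cc$ is a limit cardinal, a universal space
of density $\cc$ exists if and only if $2^{<\cc}=\cc$.

We also prove that there is no universal Banach space of regular density $\kappa$
if $\mu^+<\kappa<2^\mu$, which was known for isometric embeddings. The case
$\cc=\nu^+$, $2^{<\nu}=\cc<2^\nu$ is settled in all $\cc$-c.c.\ extensions of
models of GCH, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal. A Banach space $U$ of density $\kappa$ is
called universal (isometrically universal) if every Banach space of density at
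most $\kappa$ is isomorphic (isometric) to a subspace of $U$. A Boolean algebra of
cardinality $\kappa$ is universal if every Boolean algebra of cardinality at most
$\kappa$ embeds into it. Among separable spaces this role is played by $C([0,1])$.
At uncountable densities the examples come from model theory:

\begin{fact}\label{factexistence}
If $2^{<\kappa}=\kappa$, then there is a universal Boolean algebra of cardinality
$\kappa$. If there is such an algebra, then there is an isometrically universal
Banach space of density $\kappa$.
\end{fact}

\begin{proof}
For the first assertion take a special atomless Boolean algebra of cardinality
$\kappa$ (Section 5.1 of \cite{changkeisler}). The second is a part of Fact 1.1 of
\cite{bk}.
\end{proof}

In this paper we ask whether the hypothesis $2^{<\kappa}=\kappa$ is necessary for
the existence of a universal Banach space, above all when $\kappa$ is the
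continuum $\cc$. Kojman and Shelah \cite{kojmanshelah} proved that there is no
universal linear order or Boolean algebra of regular cardinality $\kappa$ if
$\mu^+<\kappa<2^\mu$. Shelah and Usvyatsov obtained the same for isometric
embeddings of Banach spaces, while Brech and Koszmider reached isomorphic
embeddings by forcing:

\begin{theorem}[\cite{shelahusvyatsov}, \cite{bk}]
If $\kappa$ is regular and $\mu^+<\kappa<2^\mu$ for some $\mu$, then there is no
isometrically universal Banach space of density $\kappa$. It is consistent that
there is no universal Banach space of density $\cc$.
\end{theorem}

The later nonexistence results for isomorphic embeddings that we know of
(\cite{bkug}, \cite{dzamonja}, \cite{dzamonjacohen}) also concern particular
forcing extensions. D\v zamonja \cite{dzamonja} obtained a nonexistence theorem
from cardinal arithmetic for a restricted class of positive embeddings. She
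conjectured that the least size of a jointly universal family is the same for
isomorphic embeddings, for isometric embeddings and for Boolean algebras.

Our main result, whose proof is completed in Section 4, is a theorem of ZFC. It
excludes not only isomorphic embeddings but all injective operators.

\begin{theorem}\label{theoremmain}
Suppose that $2^\mu>\cc$ for some cardinal $\mu$ such that $\mu^+<\cc$. Then for
every Banach space $U$ of density at most $\cc$ there is a Banach space $X$ of
density at most $\cc$ with no injective operator $T:X\rightarrow U$. In
particular, there is no universal Banach space of density $\cc$.
\end{theorem}

The hypothesis holds, for example, if $\cc=\omega_3<2^{\omega_1}$. It holds
whenever $\cc$ is singular, since $2^{\cf(\cc)}=\cc^{\cf(\cc)}>\cc$. In Section 3 we
treat other densities as well.

\begin{theorem}\label{theoremkappa}
Suppose that $\mu^+<\kappa<2^\mu$, where $\mu$ is infinite, and that $\kappa$ is
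regular or $\kappa<\aleph_\kappa$. Then there are Banach spaces
$(X_A:A\subseteq\mu)$ of density at most $\kappa$ such that any Banach space of
density $\kappa$ contains an isomorphic copy of $X_A$ for at most $\kappa$ sets
$A$. In particular, there is no universal Banach space of density $\kappa$.
\end{theorem}

So there is no universal Banach space of density $\omega_2$ if $\cc>\omega_2$, and
none of density $\aleph_\omega$ unless $\aleph_\omega$ is a strong limit. The
condition $\mu^+<\kappa$ can be dropped in a large class of models.

\begin{theorem}\label{theoremforcing}
Suppose that $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$ in $V$. In every
$\kappa$-c.c.\ forcing extension of $V$ in which $2^{<\kappa}>\kappa$ there is no
universal Banach space of density $\kappa$. If moreover $\kappa=\cc$ in the
extension, then the conclusion of Theorem \ref{theoremmain} holds there.
\end{theorem}

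The model of Section 2 of \cite{bk} is an $\omega_2$-c.c.\ extension of a model of
GCH in which $\cc=\omega_2<2^{\omega_1}$. So Theorem \ref{theoremforcing} contains
the main result of \cite{bk}, and shows that no other feature of that forcing is
needed. Together the three theorems give:

\begin{corollary}\label{corollaryequivalence}
Let $\kappa$ be an uncountable cardinal. Assume that
\begin{enumerate}[(a)]
\item $\kappa$ is a limit cardinal which is equal to $\cc$, or regular, or smaller
than $\aleph_\kappa$; or
\item the universe is a $\kappa$-c.c.\ forcing extension of a model of
$\kappa^{<\kappa}=\kappa$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $2^{<\kappa}=\kappa$,
\item there is a universal Boolean algebra of cardinality $\kappa$,
\item there is an isometrically universal Banach space of density $\kappa$,
\item there is a universal Banach space of density $\kappa$.
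\end{enumerate}
\end{corollary}

In these cases the three notions of universality agree on the existence of a
single universal object, as D\v zamonja's conjectures predict. We have not been
able to prove or refute the equivalence of (1) and (4) for all $\kappa$. For
$\kappa=\cc$ exactly one configuration is left, namely $\cc=\nu^+$ and
$2^{<\nu}=\cc<2^\nu$; we return to it at the end of the paper.

The scheme of the proof in Section 3 is that of Kojman and Shelah
\cite{kojmanshelah}: a subset of $\mu$ is coded along a sequence which guesses a
club, and is then read off from a single element of the target. Their invariants
use an order, and the argument of \cite{shelahusvyatsov} uses exact values of the
norm. Neither survives a renorming. We record instead whether a vector can be told
apart from each of the first $\alpha$ vectors of the target by the first $\beta$
functionals. In our spaces, which are spanned by chains in a tree as in
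\cite{haydon}, this amounts to asking whether a certain vector is zero, and the
answer is preserved by injective operators. For singular $\cc$ we use a different
argument, in which the code is carried by real coefficients. Unlike the results on
singular cardinals in Section 4 of \cite{kojmanshelah}, it needs no assumption on
covering numbers. The combinatorics, collected in Section 2, is essentially due to
Shelah.
\vskip 6pt

Banach spaces are real and operators are bounded and linear. The set-theoretic
terminology follows \cite{kunen}. The length of a sequence $t$ is denoted $\lh(t)$,
and $t|i$ is its initial segment of length $i$.

\section{Dominating trees}

\begin{definition}
Let $\lambda$ be a regular uncountable cardinal and let $\mu<\lambda$ be an
infinite cardinal. A sequence $b\in{}^{\mu}\lambda$ dominates a function
$F:{}^{<\mu}\lambda\rightarrow\lambda$ if
$$b(i)\geq F(b|i)\quad\text{for every } i<\mu.$$
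A $(\lambda,\mu)$-dominating tree is a set $\TT\subseteq{}^{\leq\mu}\lambda$ of
cardinality at most $\lambda$, closed under initial segments, such that every
$F:{}^{<\mu}\lambda\rightarrow\lambda$ is dominated by some $b\in\TT$ of length
$\mu$.
\end{definition}

Only the values of $F$ on $\TT$ matter, and the others will be taken to be $0$ when
they are not specified. The next two lemmas are forms of Shelah's theorems on club
guessing and approachability (\cite{shelahbook}, \cite{shelahadvances}; see Facts
3.8 and 3.9 of \cite{kojmanshelah}). We include proofs, which follow his ideas.

\begin{lemma}\label{lemmaguessing}
For every infinite cardinal $\mu$ there is a family $\mathcal C$ of at most
$\mu^{++}$ subsets of $\mu^{++}$, each of cardinality $\mu$, such that every club
of $\mu^{++}$ includes an element of $\mathcal C$.
\end{lemma}

\begin{proof}
For each $\gamma<\mu^{++}$ of cofinality $\mu^+$ fix a club
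$C_\gamma\subseteq\gamma$ of order type $\mu^+$. If the lemma fails, we can
recursively choose clubs $E_\rho\subseteq\mu^{++}$ for $\rho<\mu^+$ so that
$E_\rho$ includes no set of cardinality $\mu$ of the form
$$C^\rho_{\gamma,\beta}=C_\gamma\cap\beta\cap\bigcap_{\rho'<\rho}E_{\rho'}.$$
Let $E=\bigcap_{\rho<\mu^+}E_\rho$ and let $\gamma$ be a limit point of $E$ of
cofinality $\mu^+$. Then $C_\gamma\cap E$ is a club of $\gamma$, so
$|C_\gamma\cap E\cap\beta|=\mu$ for some $\beta<\gamma$. The sets
$(C^\rho_{\gamma,\beta}:\rho<\mu^+)$ have cardinality $\mu$ and decrease. Hence
$C^\rho_{\gamma,\beta}=C^{\rho+1}_{\gamma,\beta}\subseteq E_\rho$ for some $\rho$, a
contradiction.
\end{proof}

\begin{lemma}\label{lemmatree}
If $\mu$ is infinite and $\lambda>\mu^+$ is regular, then there is a
$(\lambda,\mu)$-dominating tree.
\end{lemma}

\begin{proof}
\noindent{\bf Case 1.} $\lambda=\mu^{++}$.

For $Z\subseteq\lambda$ and $G:{}^{<\mu}\lambda\rightarrow\lambda$ let $g(Z,G)$ be
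the sequence $g$ of length at most $\mu$ given by
$$g(i)=\min\{z\in Z: z\geq G(g|i)\},$$
the recursion being stopped if this set is empty. For each $\beta<\lambda$ write
$\beta+1$ as a continuous increasing union of sets $(Z_{\beta,j}:j<\mu^+)$ of
cardinality at most $\mu$. If $\beta<\gamma$, then
$Z_{\gamma,j}\cap(\beta+1)=Z_{\beta,j}$ for club many $j<\mu^+$.
\vskip 6pt

\noindent{\bf Claim.} For every $G$ there are $\gamma$ and $j$ such that
$g(Z_{\gamma,j},G)$ has length $\mu$.

\noindent{\it Proof of the claim}: For $\beta<\lambda$ choose $h(\beta)<\lambda$
bigger than $\beta$ and bigger than $G(s)$ for every initial segment $s$, of length
less than $\mu$, of any of the sequences $g(Z_{\beta,j},G)$, $j<\mu^+$. Let
$(\beta_i:i\leq\mu)$ be increasing with $\beta_{i+1}=h(\beta_i)$ and put
$\gamma=\beta_\mu$. Choose $j<\mu^+$ so that $Z=Z_{\gamma,j}$ satisfies
$\beta_i\in Z$ and $Z\cap(\beta_i+1)=Z_{\beta_i,j}$ for all $i<\mu$.

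Let $g=g(Z,G)$. We check by induction on $i<\mu$ that $g(i)$ is defined and
$g(i)\leq\beta_{i+1}$. By the inductive hypothesis all the values of $g|i$ are at
most $\beta_i$, so $g|i$ is an initial segment of $g(Z_{\beta_i,j},G)$. Hence
$G(g|i)<\beta_{i+1}\in Z$, which proves the claim.
\vskip 6pt

Suppose that there is no $(\lambda,\mu)$-dominating tree. We choose functions
$F_\rho:{}^{<\mu}\lambda\rightarrow\lambda$ by recursion on $\rho<\mu^+$. Let
$G_\rho=\sup_{\rho'<\rho}F_{\rho'}$ pointwise, and let $\TT_\rho$ consist of the
initial segments of the sequences $g(Z_{\beta,j},G_\rho)$ for $\beta<\lambda$,
$j<\mu^+$. As $|\TT_\rho|\leq\lambda$, there is $F_\rho$ which is not dominated by
any element of $\TT_\rho$ of length $\mu$.

Let $G=\sup_{\rho<\mu^+}F_\rho$. Take $Z=Z_{\gamma,j}$ as in the claim and put
$g=g(Z,G)$. For fixed $i<\mu$ the ordinal
$$\min\{z\in Z:z\geq G_\rho(g|i)\}$$
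is at most $g(i)$ and is nondecreasing in $\rho$. Since $|Z|\leq\mu$, it is
eventually constant. Its final value is at least $G(g|i)$, and so it is $g(i)$.
Some $\rho<\mu^+$ is large enough for all $i<\mu$, and then
$g=g(Z,G_\rho)\in\TT_\rho$. But $g$ dominates $G\geq F_\rho$, a contradiction.
\vskip 6pt

\noindent{\bf Case 2.} $\lambda>\mu^{++}$.

Take $\mathcal C$ from Lemma \ref{lemmaguessing}. After thinning out its elements,
we may regard each of them as a sequence $c:\mu\rightarrow\mu^{++}$ with
$c(i)>\sup c[i]$ for all $i<\mu$. For each $\gamma<\lambda$ of cofinality
$\mu^{++}$ fix an increasing, continuous and cofinal
$f_\gamma:\mu^{++}\rightarrow\gamma$. Let $\TT$ consist of the initial segments of
the sequences $f_\gamma\circ c$ for such $\gamma$ and $c\in\mathcal C$.

Given $F$, recursively define an increasing continuous
$f:\mu^{++}\rightarrow\lambda$ such that $f(\zeta+1)\geq F(f\circ (c|i))$ whenever
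$c\in\mathcal C$, $i<\mu$ and $c[i]\subseteq\zeta+1$. This is possible because
$\lambda>\mu^{++}$ is regular. Let $\gamma=\sup f[\mu^{++}]$. The functions $f$ and
$f_\gamma$ agree on a club, so for some $c\in\mathcal C$ we have
$b=f\circ c=f_\gamma\circ c\in\TT$. If $i<\mu$ and $\zeta=\sup c[i]$, then
$b(i)\geq f(\zeta+1)\geq F(b|i)$.
\end{proof}

\begin{lemma}\label{lemmaforcing}
Suppose that $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$ in $V$. In
every $\lambda$-c.c.\ forcing extension of $V$ there is a
$(\lambda,\mu)$-dominating tree for each infinite cardinal $\mu<\lambda$.
\end{lemma}

\begin{proof}
The cardinal $\lambda$ is regular in $V$ and remains so. Let
$\TT=({}^{\leq\mu}\lambda)^V$. By the chain condition, every function from $\TT$ to
$\lambda$ in the extension is pointwise bounded by some $F\in V$. The sequence
defined by $b(i)=F(b|i)$ for $i<\mu$ is in $V$, and so in $\TT$.
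\end{proof}

\section{Nonexistence of universal spaces}

Throughout this section $\TT$ is a $(\lambda,\mu)$-dominating tree. We write
$e_t\in\ell_\infty(\TT)$ for the characteristic function of $\{t\}$. An element of
$\ell_\infty(\TT)$ is supported above a sequence $s$ if it vanishes at every
$t\in\TT$ which does not have $s$ as an initial segment. The following elementary
lemma plays the role that almost disjoint families play in \cite{bk}.

\begin{lemma}\label{lemmacones}
Let $X$ be a subspace of $\ell_\infty(\TT)$, $\psi\in X^*$ and $t\in\TT$. For all
but countably many $\gamma<\lambda$, the functional $\psi$ vanishes on all elements
of $X$ supported above $t^\frown\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and infinitely many disjointly supported $x_n\in X$
such that $\|x_n\|\leq1$ and $\psi(x_n)>\delta$. Their finite sums have norm at
most one, so $\psi$ is unbounded.
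\end{proof}

Below $2i$ stands for the ordinal product $2\cdot i$. Note that $i<\mu$ implies
$2i+2<\mu$.

\begin{definition}
For $A\subseteq\mu$ and $t\in\TT$ let $x_t^A\in\ell_\infty(\TT)$ be the
characteristic function of
$$\{t|(2i+2): i\in A,\ 2i+2\leq\lh(t)\}.$$
The space $X_A$ is the closed linear span of $\{x^A_t:t\in\TT\}$.
\end{definition}

The density of $X_A$ is at most $\lambda$. We omit the superscript $A$ when it is
clear. If $s\in\TT$ has length $2i+2$, then
\begin{equation}\label{eqjump}
x_s=x_{s|2i}\ \text{ if } i\notin A,\qquad\quad
x_s=x_{s|2i}+e_s\ \text{ if } i\in A.
\end{equation}

Next we define the invariants which recover $A$ inside a Banach space $U$.

\begin{definition}
A test sequence in $U$ is a sequence $\WW=(w_\alpha,\phi_\alpha)_{\alpha<\lambda}$
such that $\{w_\alpha:\alpha<\lambda\}$ is an additive subgroup of $U$,
$\phi_\alpha\in U^*$, $\|\phi_\alpha\|\leq1$ and
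$\phi_\alpha(w_\alpha)=\|w_\alpha\|$. Given also $\varepsilon\geq0$, $u\in U$ and
$b\in\TT$ of length $\mu$, we let $\Inv(\WW,\varepsilon,u,b)$ be the set of all
$i<\mu$ such that
$$\forall\xi\leq b(2i)\quad\exists\zeta\leq b(2i+2)\quad
|\phi_\zeta(u-w_\xi)|>2\varepsilon.$$
\end{definition}

Repetitions are allowed, so by the Hahn-Banach theorem every subgroup of $U$ of
cardinality at most $\lambda$ is enumerated by a test sequence.

\begin{lemma}\label{lemmadecoding}
Let $A\subseteq\mu$, let $T:X_A\rightarrow U$ be an operator, let $\WW$ be a test
sequence in $U$ and let $\varepsilon\geq0$. Suppose that $\ST\subseteq\TT$ is a
$(\lambda,\mu)$-dominating tree and that
\begin{enumerate}
\item $\|Tx\|>10\varepsilon$ for every $x\in X_A$ of norm one,
\item for every $t\in\ST$ there is $\xi_t<\lambda$ such that
$\|Tx_t-w_{\xi_t}\|\leq\varepsilon$.
\end{enumerate}
Then there is $b\in\ST$ of length $\mu$ such that $A=\Inv(\WW,\varepsilon,u,b)$
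whenever $\|u-Tx_b\|\leq\varepsilon$.
\end{lemma}

\begin{proof}
For $t\in\ST$ of length less than $\mu$ choose $F(t)<\lambda$ so large that:
\begin{enumerate}[(a)]
\item $F(t)\geq\xi_t$.
\item If $\lh(t)=2i+2$ and $\xi\leq t(2i)$, then $w_{\xi_t}-w_\xi=w_\zeta$ for some
$\zeta\leq F(t)$.
\item If $\lh(t)=2i+1$, $\zeta\leq t(2i)$ and $\gamma\geq F(t)$, then
$\phi_\zeta\circ T$ vanishes on all elements of $X_A$ supported above
$t^\frown\gamma$.
\item If $\lh(t)=2i+1$, $i\in A$, $\xi\leq t(2i)$, $\gamma\geq F(t)$ and
$t^\frown\gamma\in\ST$, then $\|Tx_{t^\frown\gamma}-w_\xi\|>5\varepsilon$.
\end{enumerate}
This is possible since $\lambda$ is regular and uncountable. Indeed, in (c) each
$\zeta$ excludes only countably many $\gamma$ by Lemma \ref{lemmacones}. In (d) each
$\xi$ excludes at most one $\gamma$: by \eqref{eqjump} the vectors
$x_{t^\frown\gamma}$ are at distance one from each other, so by (1) their images are
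more than $10\varepsilon$ apart.

Let $b\in\ST$ dominate $F$ and let $\|u-Tx_b\|\leq\varepsilon$. Fix $i<\mu$ and put
$t=b|2i$ and $s=b|(2i+2)$. The vector $x_b-x_s$ is supported above $b|(2i+4)$. So
(c), applied to $b|(2i+3)$ and $\gamma=b(2i+3)$, gives
$\phi_\zeta(Tx_b)=\phi_\zeta(Tx_s)$ for all $\zeta\leq b(2i+2)$. Hence
\begin{equation}\label{eqtail}
|\phi_\zeta(u-Tx_s)|\leq\varepsilon\quad\text{for all }\zeta\leq b(2i+2).
\end{equation}

Suppose that $i\notin A$. Then $x_s=x_t$, and so
$|\phi_\zeta(u-w_{\xi_t})|\leq2\varepsilon$ for all $\zeta\leq b(2i+2)$. By (a) we
have $\xi_t\leq b(2i)$. Therefore $i\notin\Inv(\WW,\varepsilon,u,b)$.

Now suppose that $i\in A$ and let $\xi\leq b(2i)$. By (d), applied to $b|(2i+1)$
and $\gamma=b(2i+1)$, we have $\|Tx_s-w_\xi\|>5\varepsilon$, and so
$\|w_{\xi_s}-w_\xi\|>4\varepsilon$. By (b) there is $\zeta\leq F(s)\leq b(2i+2)$
such that $w_\zeta=w_{\xi_s}-w_\xi$. Using \eqref{eqtail} we get
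$$\phi_\zeta(u-w_\xi)=\phi_\zeta(u-Tx_s)+\phi_\zeta(Tx_s-w_{\xi_s})+\|w_\zeta\|
>-\varepsilon-\varepsilon+4\varepsilon=2\varepsilon.$$
Therefore $i\in\Inv(\WW,\varepsilon,u,b)$.
\end{proof}

To pass from $\lambda$ to bigger densities we use coverings, as in Section 4 of
\cite{kojmanshelah}. A $\lambda$-cover of a set $D$ is a family $\PP$ of subsets of
$D$, each of cardinality at most $\lambda$, such that every subset of $D$ of
cardinality at most $\lambda$ is included in the union of fewer than $\lambda$
elements of $\PP$.

\begin{lemma}\label{lemmacover}
If $\kappa=\lambda$ or $\lambda<\kappa<\aleph_\lambda$, then $\kappa$ has a
$\lambda$-cover of cardinality at most $\kappa$.
\end{lemma}

\begin{proof}
For $\kappa=\lambda$ take $\{\kappa\}$. We proceed by induction on the cardinal
$\kappa$. If $\lambda<\kappa<\aleph_\lambda$, then $\cf(\kappa)\neq\lambda$, so every
subset of $\kappa$ of cardinality at most $\lambda$ is a union of fewer than
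$\lambda$ bounded sets. By the inductive hypothesis each ordinal
$\alpha\in[\lambda,\kappa)$ has a $\lambda$-cover of cardinality at most
$|\alpha|$. As $\lambda$ is regular, the union of these covers is as required.
\end{proof}

\begin{proposition}\label{propositioncounting}
Let $U$ be a Banach space.
\begin{enumerate}[(i)]
\item If $|U|\leq\lambda$, then there are at most $\lambda$ sets $A\subseteq\mu$ for
which there is an injective operator from $X_A$ into $U$.
\item If $U$ has density at most $\kappa$, where $\kappa\geq\lambda$, and $\kappa$ has
a $\lambda$-cover of cardinality at most $\kappa$, then there are at most $\kappa$
sets $A\subseteq\mu$ for which $X_A$ embeds isomorphically into $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) fix a test sequence $\WW$ which enumerates all of $U$. If
$T:X_A\rightarrow U$ is injective, then Lemma \ref{lemmadecoding} applies with
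$\varepsilon=0$ and $\ST=\TT$. So $A=\Inv(\WW,0,u,b)$ for some $u\in U$ and
$b\in\TT$, and there are at most $\lambda$ such pairs.

For (ii) let $\varepsilon=1/20$. Fix a dense set $D\subseteq U$ and a
$\lambda$-cover $\PP$ of $D$, both of cardinality at most $\kappa$. For each
$Y\in\PP$ fix a test sequence $\WW_Y$ which enumerates the rational linear span
$W_Y$ of $Y$. It is enough to show that if $X_A$ embeds into $U$, then
\begin{equation}\label{eqinvariant}
A=\Inv(\WW_Y,\varepsilon,u,b)\quad\text{for some } Y\in\PP,\ u\in D,\ b\in\TT.
\end{equation}

Let $T:X_A\rightarrow U$ be an isomorphic embedding, scaled so that
$\|Tx\|\geq\|x\|$ for all $x$. For each $b\in\TT$ of length $\mu$ pick $u_b\in D$
with $\|u_b-Tx_b\|<\varepsilon/2$. For $Y\in\PP$ let $B_Y$ be the set of those $b$
for which $u_b\in Y$. Fewer than $\lambda$ of the sets $B_Y$ cover all the elements
of $\TT$ of length $\mu$. For one of these $Y$, every
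$F:{}^{<\mu}\lambda\rightarrow\lambda$ is dominated by an element of $B_Y$.
Otherwise the pointwise supremum of the counterexamples would not be dominated by
any element of $\TT$. Fix such a $Y$ and put
$$\ST=\{t\in\TT:\dist(Tx_{t|j},W_Y)<\varepsilon\text{ for all } j\leq\lh(t)\}.$$

\noindent{\bf Claim.} $\ST$ is a $(\lambda,\mu)$-dominating tree.

\noindent{\it Proof of the claim}: For $t\in\TT$ of length less than $\mu$ let
$N(t)$ be the set of all $\gamma$ such that $t^\frown\gamma$ is an initial segment
of an element of $B_Y$. Given $F$, we may increase it so that $N(t)\subseteq F(t)$
whenever $N(t)$ is finite. Let $b\in B_Y$ dominate $F$. We show that $b\in\ST$.

We have $\dist(Tx_b,W_Y)<\varepsilon/2$. Let $j<\mu$ and $t=b|j$. Since
$b(j)\in N(t)$ and $b(j)\geq F(t)$, the set $N(t)$ is infinite. So for any $n$ there
are $b_1,\dots,b_n\in B_Y$ which extend $t$ and have distinct values at $j$. The
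vectors $x_{b_k}-x_t$ are disjointly supported and have norm at most one. Hence
$$\Big\|Tx_t-\frac1n\sum_{k=1}^n u_{b_k}\Big\|
\leq\|T\|\,\Big\|x_t-\frac1n\sum_{k=1}^n x_{b_k}\Big\|+\frac{\varepsilon}{2}
\leq\frac{\|T\|}{n}+\frac{\varepsilon}{2}.$$
For large $n$ this gives $\dist(Tx_t,W_Y)<\varepsilon$, which proves the claim.
\vskip 6pt

Now Lemma \ref{lemmadecoding}, applied to $\ST$ and $\WW_Y$, gives $b$ for which
\eqref{eqinvariant} holds with $u=u_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremkappa}]
If $\kappa$ is regular, put $\lambda=\kappa$. Otherwise $\kappa$ is a limit cardinal
and $\kappa=\aleph_\delta$ for some $\delta<\kappa$. Then choose a regular $\lambda$
with $\max(\mu^+,\delta)<\lambda<\kappa$, so that $\kappa<\aleph_\lambda$. In both
cases there is a $(\lambda,\mu)$-dominating tree by Lemma \ref{lemmatree}. The
corresponding spaces $X_A$ are as required by Lemma \ref{lemmacover} and
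Proposition \ref{propositioncounting} (ii). As $2^\mu>\kappa$, no space of density
$\kappa$ contains all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremforcing}]
Work in the extension and take $\mu<\kappa$ with $2^\mu>\kappa$. By Lemma
\ref{lemmaforcing} there is a $(\kappa,\mu)$-dominating tree. The first assertion
follows from Proposition \ref{propositioncounting} (ii) with $\lambda=\kappa$. A
Banach space of density at most $\cc$ has cardinality at most $\cc^\omega=\cc$, so
the second follows from Proposition \ref{propositioncounting} (i).
\end{proof}

\section{There is no universal space if the continuum is singular}

For singular $\cc$, Theorem \ref{theoremkappa} requires $\cc<\aleph_\cc$ and
concerns only isomorphic embeddings. Here we remove both restrictions. The target
is split into $\cf(\cc)$ small pieces, and we choose real coefficients which the
$k$-th piece cannot produce. The operator decides in which pieces the images of
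our vectors lie. To cope with this we use sequences of length $\cf(\cc)^+$ and
reorder each of their proper initial segments in type at most $\cf(\cc)$.

\begin{theorem}\label{theoremsingular}
Suppose that $\theta=\cf(\cc)<\cc$. For every Banach space $U$ of density at most
$\cc$ there is a Banach space $X$ of density at most $\theta^{+++}$ with no
injective operator $T:X\rightarrow U$.
\end{theorem}

\begin{proof}
Put $\mu=\theta^+$ and $\lambda=\theta^{+++}$. As $\cc$ is a limit cardinal,
$\lambda<\cc$. Let $\TT$ be a $(\lambda,\mu)$-dominating tree, which exists by Lemma
\ref{lemmatree}.

Since $|U|\leq\cc$, we can write $U$ as an increasing union of sets
$(U_k:k<\theta)$ of cardinality less than $\cc$. For each nonzero $v\in U$ fix
$\phi_v\in U^*$ with $\phi_v(v)=1$. Let $H_k$ be the additive subgroup of $\R$
generated by
$$\{\phi_v(u):u,v\in U_k,\ v\neq0\}.$$
These groups increase with $k$ and have cardinality less than $\cc$. So for each
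$k<\theta$ we can choose numbers $(r_{k,\gamma}:\gamma<\lambda)$ in $[0,1]$ which lie
in distinct cosets of $H_k$.

For each $\eta<\mu$ fix an injection $p_\eta:\eta\rightarrow\theta$. For $t\in\TT$
and $\eta<\mu$ define $y_{t,\eta}\in\ell_\infty(\TT)$ by
$$y_{t,\eta}(t|i)=r_{p_\eta(i),\,t(i)}\quad\text{for } i<\min(\eta,\lh(t)),$$
and let it be $0$ elsewhere. Let $X$ be the closed linear span of all the vectors
$e_t$ and $y_{t,\eta}$. Its density is at most $\lambda$.

Suppose that $T:X\rightarrow U$ is an injective operator and let us derive a
contradiction. For $t\in\TT$ put $\psi_t=\phi_{Te_t}\circ T$, so that
$\psi_t(e_t)=1$.
\vskip 6pt

\noindent{\bf Claim.} There is $b\in\TT$ of length $\mu$ such that
$\psi_{b|i}(y_{b,\eta})\notin H_{p_\eta(i)}$ whenever $i<\eta<\mu$.

\noindent{\it Proof of the claim}: For $t\in\TT$ of length less than $\mu$ choose
$F(t)<\lambda$ such that for every $\gamma\geq F(t)$:
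\begin{enumerate}[(a)]
\item $\psi_t$ vanishes on all elements of $X$ supported above $t^\frown\gamma$,
\item $\psi_t(y_{t,\eta})+r_{k,\gamma}\notin H_k$ for all $\eta<\mu$ and $k<\theta$.
\end{enumerate}
By Lemma \ref{lemmacones}, (a) excludes only countably many $\gamma$. In (b) each
pair $(\eta,k)$ excludes at most one $\gamma$. So such an $F(t)$ exists.

Let $b\in\TT$ dominate $F$. Given $i<\eta<\mu$, put $t=b|i$. Then
$$y_{b,\eta}=y_{t,\eta}+r_{p_\eta(i),\,b(i)}\,e_t+z,$$
where $z\in X$ is supported above $t^\frown b(i)$. By (a) we have
$\psi_t(y_{b,\eta})=\psi_t(y_{t,\eta})+r_{p_\eta(i),b(i)}$, and by (b) this number is
not in $H_{p_\eta(i)}$. This proves the claim.
\vskip 6pt

Fix $b$ as in the claim. Since $\mu=\theta^+$, there is $k_0<\theta$ such that
$$I=\{i<\mu:Te_{b|i}\in U_{k_0}\}$$
has cardinality $\mu$. Take $\eta<\mu$ such that $|I\cap\eta|=\theta$, and then
$k_1\in[k_0,\theta)$ such that $Ty_{b,\eta}\in U_{k_1}$. As $p_\eta$ is injective,
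there is $i\in I\cap\eta$ with $p_\eta(i)\geq k_1$. Both $Te_{b|i}$ and
$Ty_{b,\eta}$ belong to $U_{k_1}$, so
$$\psi_{b|i}(y_{b,\eta})=\phi_{Te_{b|i}}(Ty_{b,\eta})\in H_{k_1}\subseteq
H_{p_\eta(i)},$$
which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
If $\cc$ is singular, apply Theorem \ref{theoremsingular}. If $\cc$ is regular, then
by Lemma \ref{lemmatree} there is a $(\cc,\mu)$-dominating tree. Since $|U|\leq\cc$
and $2^\mu>\cc$, Proposition \ref{propositioncounting} (i) gives $A\subseteq\mu$ for
which there is no injective operator from $X_A$ into $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollaryequivalence}]
By Fact \ref{factexistence}, (1) implies (2) and (2) implies (3). Clearly (3)
implies (4). If (1) fails, then $2^\mu>\kappa$ for some $\mu<\kappa$. In case (a) we
have $\mu^+<\kappa$, so (4) fails by Theorem \ref{theoremmain} or Theorem
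\ref{theoremkappa}. In case (b) it fails by Theorem \ref{theoremforcing}.
\end{proof}

One would like to know whether a universal Banach space of density $\cc$ exists
exactly when $2^{<\cc}=\cc$. By Theorem \ref{theoremmain}, a counterexample must
satisfy
$$\cc=\nu^+\quad\text{and}\quad 2^{<\nu}=\cc<2^\nu$$
for some $\nu$. By Proposition \ref{propositioncounting}, it can have no
$(\nu^+,\nu)$-dominating tree, and so it is not a $\cc$-c.c.\ extension of a model
of GCH. We do not know if such a counterexample exists, even for
$\cc=\omega_2<2^{\omega_1}$.

At other densities our results leave open the analogous successor case
$2^{<\nu}\leq\kappa=\nu^+<2^\nu$, and those singular $\kappa=\aleph_\kappa$ which are
not strong limits, differ from $\cc$ and have no suitable covers. The same
difficulties arise for linear orders (see Discussion 0.7 of \cite{shelahgroup}).
There the successor case cannot always be excluded in ZFC: by
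\cite{shelahindependence}, a universal linear order of cardinality $\omega_1$ is
consistent with the failure of CH.

\end{document}
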